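# A short proof of the Hochschild exact sequences for relation extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assem, Gatica, Schiffler and Taillefer compared the Hochschild cohomology, in degrees 0 and 1, of a triangular algebra $C$ of global dimension at most two with that of its relation extension $C\ltimes\operatorname{Ext}^2_C(DC,C)$. We give a short proof of their theorem, using only the definition and basic properties of Ext. Derivations of $C$ extend because the relation extension is a canonical construction that commutes with extension of scalars to the dual numbers. The kernel is found by dualising a projective resolution twice. The proof works over any field and does not need triangularity.

## 1. Introduction

Let $C$ be a finite-dimensional algebra over a field $k$, and put $D=\operatorname{Hom}_k(-,k)$. For a $C$-bimodule $E$, the trivial extension $B=C\ltimes E$ is the algebra $C\oplus E$ with $E^2=0$. The projection $p:B\to C$ and the inclusion $q:C\to B$ define the *Hochschild projection morphisms*

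$$\varphi^n:\mathrm{HH}^n(B)\to \mathrm{HH}^n(C),\qquad [f]\mapsto[p\,f\,q^{\otimes n}].$$

For $n=0,1$, consider the sequence

$$0\longrightarrow \mathrm H^n(B,E)\longrightarrow \mathrm{HH}^n(B)\xrightarrow{\ \varphi^n\ }\mathrm{HH}^n(C)\longrightarrow 0, \tag{$S_n$}$$

whose first map is induced by the inclusion $E\subseteq B$.

**Theorem.** *Let $C$ be any finite-dimensional algebra over any field. Let $m\ge 0$, $E=\operatorname{Ext}^m_C(DC,C)$ and $B=C\ltimes E$.*

*(a) The sequence $(S_0)$ is exact.*

*(b) The map $\mathrm H^1(B,E)\to\mathrm{HH}^1(B)$ is injective, and $\varphi^1$ is surjective.*

*(c) If $m\ge1$ and the right module $DC$ has projective dimension at most $m$, then $(S_1)$ is exact.*

*In particular, both sequences are exact for the relation extension $C\ltimes \operatorname{Ext}^2_C(DC,C)$ of every algebra $C$ of global dimension at most two.*

### Previous results

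Relation extensions were introduced in [ABS]. The map $\varphi^1$ was studied for tilted algebras $C$ in [AR] and [ARS], and the general tilted case was settled in [ABIS].

The main theorem of Assem, Gatica, Schiffler and Taillefer [AGST, Theorem B] states that $(S_0)$ and $(S_1)$ are exact when $m=2$, the field is algebraically closed, and $C$ is triangular of global dimension at most two. They also prove that $\varphi^1$ is surjective for all $C$ and $m$ [AGST, Theorem 3.14]. Their proof of Theorem B has three parts:

1. The decomposition of the Hochschild complex of $B$ and the formula for its connecting morphisms, both from [CMRS], give a criterion for surjectivity and a description of the kernel [AGST, 3.1–3.6, 4.3, 4.4].
2. The criterion is verified by defining an operator on bar cochains and checking its properties in a calculation of several pages [AGST, 3.9–3.13].
3. An extra summand of the kernel is shown to vanish, using triangularity and the description in [ABS] of the quiver of $B$ [AGST, 5.1, 5.4, 5.5].

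I know of no other proof in this generality. The later extension to partial relation extensions [AGS] relies on these results and retains triangularity.

### What is new

The proof below removes part 1 altogether. It replaces part 2 by transport of structure over the dual numbers (Lemma 1), and part 3 by a double dualisation (Lemma 2). It uses no bar resolution, connecting morphism or quiver, and no result from the papers above. It also gives a stronger statement: (a) and the injectivity in (b) need no hypothesis on $C$, and (c) needs only a bound on the projective dimension of $DC$.

The tools are classical. Viewing derivations as automorphisms over the dual numbers is the usual description of the Lie algebra of an automorphism group scheme [W]. A different general method for making derivations act on Ext, by lifting operators to resolutions, is due to Suárez-Álvarez [SA]. Lemma 2 is the standard computation of the dual of an Auslander–Bridger transpose [AB]. Its consequence for bimodule maps appears in [Ar, Theorem B(3)], for $m=\operatorname{gl.dim}C$ and $C/\operatorname{rad}C$ separable. There it is deduced from the Han–Keller vanishing theorem for Hochschild homology, which we do not need.

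## 2. Conventions

Unadorned tensor products are over $k$, and Ext is taken in right modules. The bimodule structure of $DC$ is $(afb)(c)=f(bca)$.

Write $\lambda_a$ for left multiplication by $a$. It is a right-module endomorphism of $C$ and of $DC$, so functoriality of Ext makes $E=\operatorname{Ext}^m_C(DC,C)$ a bimodule. Explicitly, let $P\to DC$ be a projective resolution and let $\hat b:P\to P$ be a chain map lifting $\lambda_b$. For a cocycle $h:P_m\to C$,

$$a\,[h]\,b=[\lambda_a\circ h\circ\hat b]\qquad(a,b\in C). \tag{1}$$

This structure is independent of the choices, and it is the one used in [AGST].

For a $B$-bimodule $M$, the space $\mathrm H^0(B,M)$ consists of the elements of $M$ commuting with $B$. The space $\mathrm H^1(B,M)$ consists of the derivations $B\to M$ modulo the inner derivations $[x,-]$ with $x\in M$. In particular, $\mathrm{HH}^0(B)$ is the centre $Z(B)$.

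For completeness, we recall why the maps $\varphi^n$ are well defined. The Hochschild differential of an $n$-cochain is

$$\delta f=\mathrm{id}\smile f+\sum_{i=1}^n(-1)^i f\circ\mu_i+(-1)^{n+1}f\smile \mathrm{id},$$

where $\mu_i$ multiplies the $i$th and $(i+1)$st arguments. The map $f\mapsto pfq^{\otimes n}$ preserves cup products and the unit, since $p$ is an algebra map. It commutes with precomposition by $\mu_i$, since $q$ is an algebra map. It sends $\mathrm{id}_B$ to $\mathrm{id}_C$, since $pq=\mathrm{id}_C$. Hence it commutes with $\delta$, and $\varphi^*$ is a morphism of graded algebras. This holds for every split extension, and is [AGST, Theorem A] with essentially its original proof.

## 3. The proof

Throughout this section, $E=\operatorname{Ext}^m_C(DC,C)$ and $B=C\ltimes E$.

**Lemma 1.** *Every derivation $\zeta$ of $C$ extends to a derivation of $B$.*

*Proof.* Let $R=k[\varepsilon]/(\varepsilon^2)$, and put

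$$A=C\otimes R,\qquad A^\vee=\operatorname{Hom}_R(A,R)=DC\otimes R,\qquad F=\operatorname{Ext}^m_A(A^\vee,A).$$

If $P\to DC$ is a projective resolution over $C$, then $P\otimes R\to A^\vee$ is one over $A$, and

$$\operatorname{Hom}_A(P\otimes R,A)=\operatorname{Hom}_C(P,C)\otimes R.$$

Thus $F=E\otimes R$. This identification respects the actions (1), because $\hat b\otimes \lambda_r$ lifts $\lambda_{b\otimes r}$. Therefore

$$B\otimes R=A\ltimes\operatorname{Ext}^m_A\bigl(\operatorname{Hom}_R(A,R),A\bigr).$$

The right-hand side is constructed from the $R$-algebra $A$ alone. By transport of structure (written out after this proof), every $R$-algebra automorphism $\sigma$ of $A$ extends to an $R$-algebra automorphism $\tilde\sigma$ of $B\otimes R$.

Take $\sigma=\mathrm{id}+\varepsilon\zeta$. It is multiplicative by the Leibniz rule and has inverse $\mathrm{id}-\varepsilon\zeta$. Write

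$$\tilde\sigma(w)=u(w)+\varepsilon\,v(w)\qquad(w\in B).$$

The map $u$ is an automorphism of $B$, being the reduction of $\tilde\sigma$ modulo $\varepsilon$. Multiplicativity of $\tilde\sigma$ gives

$$v(ww')=u(w)v(w')+v(w)u(w').$$

Hence $u^{-1}v$ is a derivation of $B$. It extends $\zeta$, because $u|_C=\mathrm{id}$ and $v|_C=\zeta$. ∎

*The transport of structure, explicitly.* The bijection $t:A^\vee\to A^\vee$, $f\mapsto f\circ\sigma^{-1}$, satisfies $t(afb)=\sigma(a)t(f)\sigma(b)$. Let $\pi:Q\to A^\vee$ be a projective resolution, and let $Q'$ be $Q$ with the new action $y*a=y\,\sigma^{-1}(a)$. Then $t\pi:Q'\to A^\vee$ is again a projective resolution, and a lift of $\lambda_b$ to $Q$ is a lift of $\lambda_{\sigma(b)}$ to $Q'$. The map $h\mapsto\sigma\circ h$ is an $R$-linear isomorphism of complexes $\operatorname{Hom}_A(Q,A)\to\operatorname{Hom}_A(Q',A)$. Both complexes have $m$th cohomology $F$. By (1), the induced bijection $\tau:F\to F$ satisfies $\tau(axb)=\sigma(a)\tau(x)\sigma(b)$. So $\tilde\sigma=\sigma\oplus\tau$ is the required automorphism of $A\ltimes F$.

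**Lemma 2.** *If $m\ge1$ and $DC$ has projective dimension at most $m$, then every homomorphism of left $C$-modules $E\to C$ is zero.*

*Proof.* Choose a resolution

$$0\to P_m\xrightarrow{\ \partial\ }P_{m-1}\to\cdots\to P_0\to DC\to0$$

by finitely generated projective modules. Write $(-)^*$ for the $C$-dual of a left or right module. As a left module, $E=\operatorname{coker}\partial^*$. Dualising turns cokernels into kernels, and $P_i^{**}\cong P_i$ naturally. Hence

$$E^*\cong\ker\partial^{**}\cong\ker\partial=0. \qquad ∎$$

**Proof of the Theorem.**

(a) Let $z\in Z(C)$. Since $zf=fz$ for all $f\in DC$, we may take the lift $\hat z$ in (1) to be right multiplication by $z$. As $h(yz)=h(y)z=zh(y)$, we get $[h]z=z[h]$. Thus

$$Z(C)\subseteq Z(B). \tag{2}$$

So $\varphi^0=p|_{Z(B)}:Z(B)\to Z(C)$ is surjective. Its kernel is $E\cap Z(B)=\mathrm H^0(B,E)$.

(b) Lemma 1 shows that $\varphi^1$ is surjective. For injectivity, suppose that a derivation $d:B\to E$ equals $[c+x,-]$, with $c\in C$ and $x\in E$. Applying $p$ gives $c\in Z(C)$. By (2), $d=[x,-]$, so the class of $d$ in $\mathrm H^1(B,E)$ is zero.

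(c) Only exactness in the middle remains. The composite is zero because $p(E)=0$.

Let $d$ be any derivation of $B$. For $a\in C$ and $x\in E$,

$$pd(ax)=a\,pd(x)+pd(a)\,p(x)=a\,pd(x).$$

Lemma 2 gives $pd|_E=0$, that is,

$$d(E)\subseteq E. \tag{3}$$

Now suppose that $\varphi^1[d]=0$, so that $pdq=[c,-]$ for some $c\in C$. The derivation $d-[c,-]$ of $B$ maps $C$ into $E$ by the choice of $c$, and it maps $E$ into $E$ by (3). It therefore defines a class in $\mathrm H^1(B,E)$ whose image is $[d]$. ∎

## 4. Complements

**Lie brackets.** Under the hypothesis of (c), inclusion (3) shows that $pdq$ is the derivation induced by $d$ on $B/E=C$. Passing to a quotient preserves commutators, so $\varphi^1$ is a morphism of Lie algebras. For general trivial extensions this fails [AGST, Example 2.5].

**Partial relation extensions.** The Theorem remains true when $E$ is replaced by a bimodule direct summand $E'$ and $B$ by $B'=C\ltimes E'$. Indeed, the inclusion $j:B'\to B$ and the projection $r:B\to B'$ are algebra maps fixing $C$, with $rj=\mathrm{id}$. If a derivation $d$ of $B$ extends $\zeta$, then so does the derivation $rdj$ of $B'$. Thus Lemma 1 holds for $B'$. Lemma 2 and (2) pass to direct summands, and the rest of the proof is unchanged. This gives the first two sequences of [AGS, Theorem 1] without triangularity.

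**The bound in (c) cannot be omitted.** Let $C=k[X,Y]/(X,Y)^2$, with radical $J$, and let $m=2$. The projective cover of $DC$ gives an exact sequence $0\to k^3\to C^2\to DC\to0$. Together with $0\to J\to C\to k\to0$, it yields

$$E\cong\operatorname{Ext}^1_C(k,C)^3\cong\bigl(\operatorname{End}_k(J)/k\,\mathrm{id}\bigr)^3.$$

By (2), $B$ is commutative, and the formula shows that $E\neq0$ and $JE=EJ=0$. Any nonzero linear map $f:E\to J$ therefore defines a derivation $d(c+x)=f(x)$ of $B$, with $\varphi^1[d]=0$. Since $d(B)\not\subseteq E$ and $B$ has no nonzero inner derivations, $[d]$ does not come from $\mathrm H^1(B,E)$.
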